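\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\bF}{\breve F}
\newcommand{\bT}{\mathbf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rH}{\mathrm H}
\newcommand{\bH}{\overline{\mathrm H}}
\newcommand{\tH}{\widetilde{\mathrm H}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\OO}{\mathrm O}
\newcommand{\TO}{\mathrm{TO}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
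\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[A weighted fundamental lemma for base change]{Rotation of Wakimoto sheaves,\\ and a weighted fundamental lemma for base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group with connected center over a local function field $F$, and let $E/F$ be unramified of degree $r$. We prove that the base change fundamental lemma for centers of parahoric Hecke algebras holds for single conjugacy classes, and with Arthur's weights, if and only if $r$ is prime to the bad primes of $G$ and to the order of $\pi_1(G_{\mathrm{der}})$. For $\mathrm{GL}_n$ this is no condition. For arbitrary $r$ we prove the lemma for $\kappa$-orbital integrals with $\kappa$ of order prime to $r$. The proofs are local and work in every positive characteristic.
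\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $F=\F_q(\!(t)\!)$, let $E/F$ be the unramified extension of degree $r$, and let $\sigma$ be the Frobenius. The fundamental lemma for base change concerns a central element $\phi$ of a parahoric Hecke algebra of $G(E)$. It relates the twisted orbital integrals of $\phi$ to the orbital integrals of a function $b(\phi)$ on $G(F)$. For $G=\mathrm{GL}_n$, Feng \cite{Fen} used moduli of shtukas to prove
\[
\TO_{\delta\sigma}(\phi)=\OO_{\Nm\delta}(b(\phi))
\]
when $\Nm\delta$ is regular semisimple and separable, and $\phi$ is a combination of basis elements indexed by coweights of sum zero. Bartling and Ito \cite{BI} have since treated all unramified groups and all $\phi$. Their theorem is the \emph{stable} lemma, in which each side is summed over a stable class.

More is known for the unit element. Kottwitz's argument \cite{Kot} matches single conjugacy classes. It also matches the \emph{weighted} orbital integrals that enter the trace formula for a non-compact quotient. We ask whether the whole center behaves in this way. For split groups with connected center we find exactly the degrees $r$ for which it does.

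\subsection{The idea of the proof}
We begin with a single Bernstein element $\theta_\lambda$ of the Iwahori Hecke algebra, although it is not central. It is the trace function of a Wakimoto sheaf. Put $\gamma=\Nm\delta$, and consider chains
\[
x_0,\ x_1,\ \ldots,\ x_r=\gamma x_0
\]
in the affine flag variety, with this sheaf placed on each step. Chains fixed by Frobenius compute the orbital integral of $\theta_\lambda^r=b(\theta_\lambda)$. Let $u$ be the operation of rotating a chain by one step and translating it by $\delta^{-1}$. Chains on which Frobenius agrees with $u$ compute the twisted orbital integral of $\theta_\lambda$. Weights arise from truncating the space of chains. So we want $u$, which satisfies $u^r=1$ on the relevant cohomology, to act trivially there.

The cohomology is a module over the centralizer of $\gamma$, and we examine it one character $\kappa$ at a time. Letting a second point of the disc collide with the origin shows that the eigenvalues of $u$ are values of $\kappa$. By induction on the rank, a nontrivial eigenspace has finite-dimensional equivariant cohomology. Letting the second point \emph{turn around} the origin shows that this forces $\kappa$ to be an isolated element of the dual group. Modulo the center, the order of such an element involves only bad primes. This gives the theorem for $\theta_\lambda$, and a computation with spherical vectors carries it to parahoric level.

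\subsection{Statement of the weighted fundamental lemma}
Throughout, $G$ is a split connected reductive group over $\F_q$ whose center is a torus. Fix a split maximal torus $S$ and a Borel subgroup $B\supset S$. Let $X=X_*(S)$, let $\Phi$ be the set of roots, and let $W$ be the Weyl group.

\subsubsection{Hecke algebras}
Let $K=G(\F_q[[t]])$, let $I\subset K$ be the preimage of $B$, and let $J$ be a parahoric subgroup with $I\subset J\subset K$, as in \cite{Fen}. It determines $W_J\subset W$ and $\Phi_J\subset\Phi$. We use the same letters over extensions of $\F_q$.

We regard elements of Hecke algebras as measures on the group. The Iwahori Hecke algebra $\cH$ contains the idempotent $e_J$ and the Bernstein subalgebra $R=\CC[X]$. The latter has a basis $\theta_\lambda$, with $\theta_\lambda=q^{-\langle\rho,\lambda\rangle}1_{It^\lambda I}$ for $\lambda$ dominant and $\vol(I)=1$. The center of $e_J\cH e_J$ is $R^We_J$. The base change homomorphism from $E$ to $F$ is given by \cite[\S3]{Hai}
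\[
b(\theta_\lambda)=\theta_{r\lambda},\qquad b(ze_J)=b(z)e_J .
\]
These formulas define $b$ on the larger algebra $R^{W_J}e_J$.

\subsubsection{Weighted orbital integrals}
Let $M\supset S$ be a Levi subgroup with center $A_M$, and put $\fa_M=X_*(A_M)\otimes\mathbf R$. Define $H_M(m)\in\fa_M$ by $\langle\chi,H_M(m)\rangle=\operatorname{val}\chi(m)$ for all characters $\chi$ of $M$. For a parabolic subgroup $P=MN_P$, put $H_P(nmk)=H_M(m)$ using the Iwasawa decomposition. Arthur's weight $v_M(x)$ is the volume, in dimension $\dim\fa_M/\fa_G$, of the convex hull of the points $H_P(x)$. In particular $v_G=1$.

Put $\Nm\delta=\delta\sigma(\delta)\cdots\sigma^{r-1}(\delta)$. Let $\delta\in M(E)$ be such that $\gamma=\Nm\delta$ lies in $M(F)$ and is strongly regular in $G$, with centralizer $T$. Then $\delta$ commutes with $\gamma$, so $\delta\in T(E)$. Let $D^G$ be the Weyl discriminant. Using one Haar measure on $T(F)$ in both integrals, set
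\begin{align*}
\OO^G_M(\gamma,f)&=|D^G(\gamma)|_F^{1/2}\int_{T(F)\backslash G(F)}f(x^{-1}\gamma x)\,v_M(x)\,dx,\\
\TO^G_M(\delta,\phi)&=|D^G(\gamma)|_F^{1/2}\int_{T(F)\backslash G(E)}\phi(x^{-1}\delta\sigma(x))\,v_M(x)\,dx.
\end{align*}
The weighted fundamental lemma for base change is the identity
\begin{equation}\label{WFL}
\TO^G_M(\delta,\phi)=\OO^G_M(\gamma,b(\phi)).
\end{equation}

\subsection{Statement of results}
\begin{defn}
The degree $r$ is \emph{good} for $G$ if $X/\Z\Psi^\vee$ has no $r$-torsion for any $\Psi\subset\Phi$. Equivalently \cite{Ste}, $r$ is prime to $|\pi_1(G_{\mathrm{der}})|$ and to the bad primes of $\Phi$. There are no bad primes in type $A$. They are $2$ in types $B,C,D$; $2,3$ in types $G_2,F_4,E_6,E_7$; and $2,3,5$ in type $E_8$.
\end{defn}

\begin{thm}\label{main}
\textup{(a)} If $r$ is good, then \eqref{WFL} holds for all $M$, $J$ and $\delta$ as above, and all $\phi\in R^{W_J}e_J$. In particular it holds for all central $\phi$.

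\textup{(b)} If $r$ is not good, then \eqref{WFL} fails for $M=S$, some $\delta\in S(E)$, and some spherical $\phi$.
\end{thm}

When $r$ is good, every $\sigma$-conjugacy class in $M(E)$ with strongly regular norm contains a $\delta$ as above (Remark \ref{allclasses}). Feng's theorem is contained in the case $G=M=\mathrm{GL}_n$. The counterexamples in (b) lie in the split torus, so summing over a stable class does not repair them. They occur, for instance, for quadratic base change on $\mathrm{GSp}_4$.

Without weights, a partial stabilization suffices in any degree. Let $k=\overline{\F}_q$ and $\bF=k(\!(t)\!)$. Let $\gamma\in G(F)$ be strongly regular with centralizer $T$, and put $B(T)=T(\bF)/(1-\sigma)T(\bF)$. If $\delta\in G(E)$ satisfies $\Nm\delta=c\gamma c^{-1}$ with $c\in G(\bF)$, let $\inv(\gamma,\delta)\in B(T)$ be the class of $c^{-1}\delta\sigma(c)$. If $\gamma'=c\gamma c^{-1}\in G(F)$, let $\inv(\gamma,\gamma')$ be the class of $c^{-1}\sigma(c)$. In both cases $c$ identifies the (twisted) centralizer with $T(F)$, and we transport the Haar measure.

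\begin{thm}\label{kappa}
Let $r$ be arbitrary, and let $\kappa$ be a character of $B(T)$ of finite order prime to $r$. For $\phi\in R^{W_J}e_J$,
\[
\sum_{\delta}\kappa(\inv(\gamma,\delta))\,\TO^G_G(\delta,\phi)=\kappa(\gamma)^{1/r}\sum_{\gamma'}\kappa(\inv(\gamma,\gamma'))\,\OO^G_G(\gamma',b(\phi)).
\]
The sums run over the $\sigma$-conjugacy classes and conjugacy classes just described, and $\kappa(\gamma)^{1/r}$ is the root of order prime to $r$.
\end{thm}

For $\kappa=1$ this is the stable lemma for our groups, including the vanishing at non-norms.

\begin{remark}
We do not treat non-split groups, $p$-adic fields, or singular elements. The hypothesis on the center is used in Lemmas \ref{torsion} and \ref{factor}.
\end{remark}

\subsubsection{Related work}
Over $p$-adic fields the stable lemma is due to Clozel \cite{Clo} and Labesse \cite{Lab90} for spherical functions, and to Haines \cite{Hai} at parahoric level. Li \cite{Li} treats principal series blocks. In characteristic $p$, the spherical case of $\mathrm{GL}_n$ was studied by Ng\^o \cite{Ngo}, Lau, and Henniart--Lemaire (see the account in \cite{BI}). The general results are \cite{BI} and Jiang's theorem \cite{Jia} for depth-zero blocks. None of these involves weights.

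The closest precedents for Theorem \ref{main} are \cite{Kot} and Labesse's memoir \cite{Lab95}, which treats weighted integrals of spherical functions on $p$-adic $\mathrm{GL}_n$ by the global trace formula. The identity \eqref{WFL} is different from the endoscopic weighted lemma of \cite{CL}.

Several ideas below are borrowed. The interpretation of base change by a cyclic permutation comes from \cite{Ngo,Fen}. Proposition \ref{ST}(a) is a relative of Yun's theorem on the spherical part of the affine Springer action \cite{Yun}, which is also proved by moving a point, and of the fixed point formula in \cite{HKW}. The truncation adapts the $\xi$-stability of Chaudouard--Laumon \cite{CL} and its reduction theory \cite{Che}.

\subsection{Summary of the paper}
In \S\ref{notation} we recall facts about weights and descent. In \S\ref{chains} we introduce the spaces of chains, and in \S\ref{nearby} we compute the rotation by nearby cycles. In \S\ref{trunc} we show that $u$ acts trivially on truncated cohomology. In \S\ref{traces} we take traces to obtain the results at Iwahori level. The theorems are proved in \S\ref{final}.

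\section{Notation and preliminaries}\label{notation}

We identify $\overline{\mathbf Q}_\ell$ with $\CC$, and put $\widehat S=\Hom(X,\CC^\times)$. Levi and parabolic subgroups contain $S$. The hypothesis on the center and the goodness of $r$ both pass to Levi subgroups. We write $\cP(M)$ for the set of parabolic subgroups with Levi factor $M$. A rational $W$-invariant inner product fixes decompositions $\fa_M=\fa_M^L\oplus\fa_L$ and all volumes. The affine flag variety is $\Fl$ and the affine Grassmannian is $\Gr$.

\subsection{Weights}
For $x\in\Fl$ the points $H_P(x)$, $P\in\cP(M)$, form a positive orthogonal set in Arthur's sense. Their convex hull shrinks under specialization of $x$.

The volume of the hull of a positive orthogonal set $Z$ is polynomial in $Z$, and so extends to all orthogonal sets. For $Q=LN_Q\supset M$, let $Z_Q$ be the common projection to $\fa_L$ of the $Z_P$ with $P\subset Q$, and let $\vol^Q(Z)$ be the volume of the face they span. By \cite[\S6]{Ar81} there are homogeneous polynomials $p_Q$ of degree $\dim\fa_L^G$, with $p_G=1$, such that
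\begin{equation}\label{product}
\vol(Z+Z')=\sum_{Q\supset M}\vol^Q(Z)\,p_Q(Z'_Q).
\end{equation}
The number $c_L$ attached to a $(G,L)$-family $(c_Q(\omega))_{Q\in\cP(L)}$ of functions on $\fa_L^*$ satisfies
\begin{equation}\label{family}
c_L=\sum_{Q\in\cP(L)}p_Q(\partial_\omega)c_Q(0).
\end{equation}
Multiplying the family by a function independent of $Q$ multiplies $c_L$ by the value of that function at $0$.

Let $\Sigma\subset\Phi$, and suppose that $c_Q(\omega)=\prod_{\alpha\in\Sigma\cap\Phi(N_Q)}\varphi_\alpha(\omega(\alpha^\vee))$ with $\varphi_\alpha(0)=1$. Then \cite[\S7]{Ar82}
\begin{equation}\label{zonotope}
c_L=\sum_{\Psi}\vol(\fa_L^G/\Z\Psi^\vee)\prod_{\alpha\in\Psi}\varphi_\alpha'(0),
\end{equation}
where $\Psi$ runs over the subsets of $\Sigma$ whose coroots project bijectively to a basis of $\fa_L^G$.

\subsection{Descent}
Let $Q=LN_Q$, and let ${}^LW$ be the set of $w\in W$ with $wBw^{-1}\cap L=B\cap L$. Every $x\in\Fl$ has the form $nmwI$ with $n\in N_Q(\bF)$, $m\in L(\bF)$ and $w=w(x)\in{}^LW$. Its \emph{retraction} $x_Q=mwI$ lies in $\coprod_{w}\Fl_L$.

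View $f\in\cH$ as the kernel $f(x,y)=f(x^{-1}y)$ on $\Fl(\F_q)$. Its constant term $f_Q(x_Q,\bar y)$ is $\sum_{y_Q=\bar y}f(x,y)$, normalized as usual by the square root of the modulus character. It is a matrix over $\cH_L$ indexed by ${}^LW$, and it describes the action of $f$ on representations induced from $Q$.

Suppose $T\subset L$, and let $\varphi$ be a $T(F)$-invariant function of the retractions of $x_0,\ldots,x_{n-1}$. Put $x_n=\gamma x_0$. Harish-Chandra's change of variables on $N_Q(F)$ gives
\begin{equation}\label{descent}
|D^G(\gamma)|^{1/2}\sum_{(x_i)}\varphi\prod_{i=1}^nf_i(x_{i-1},x_i)
=|D^L(\gamma)|^{1/2}\sum_{(\bar x_i)}\varphi\prod_{i=1}^nf_{i,Q}(\bar x_{i-1},\bar x_i).
\end{equation}
The sums are taken modulo $T(F)$, with the quotient measure. The same formula holds over $E$ with $x_n=\delta\sigma(x_0)$.

\subsection{Good degrees}
\begin{lemma}\label{torsion}
If $r$ is good and $W'\subset W$ is a subgroup, then the group of coinvariants $X_{W'}$ has no $r$-torsion.
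\end{lemma}
\begin{proof}
Let $s\in\widehat S^{W'}$ have order dividing a power of $r$. We must show that $s$ lies in the identity component. Let $\Psi$ be the set of roots with $s(\alpha^\vee)=1$. The derived group of $\widehat G$ is simply connected, so the stabilizer of $s$ in $W$ is generated by the reflections in $\Psi$ \cite{Ste}. Hence $s\in\Hom(X/\Z\Psi^\vee,\CC^\times)\subset\widehat S^{W'}$. The component group of this subgroup has order prime to $r$.
\end{proof}

\begin{remark}\label{allclasses}
Let $r$ be good, and let $\delta\in M(E)$ have strongly regular norm. Choose $\gamma\in M(F)$ stably conjugate to $\Nm\delta$ in $M$ (see \cite[\S2]{Jia}), with centralizer $T$. The two elements differ by a Galois-invariant class in $\rH^1(E,T)$ that is trivial in $\rH^1(E,M)$. By Lemma \ref{torsion} and Tate--Nakayama--Kottwitz duality, $\rH^1$ of $T$ and of $M$, over either field, has order prime to $r$. So the class comes from $\ker(\rH^1(F,T)\to\rH^1(F,M))$. After changing $\gamma$ in its stable class and $\sigma$-conjugating $\delta$ in $M(E)$, we therefore have $\Nm\delta=\gamma$.
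\end{remark}

\section{Spaces of chains}\label{chains}

Fix a strongly regular $\gamma\in M(F)$ with centralizer $T$, and let $\bT=T(\bF)$, viewed as a group ind-scheme over $k$. Recall that $B(T)$ is the group of Galois coinvariants of $X_*(T)$. We identify $X_*(T)$ with $X$, which is canonical up to $W$. The Galois group then acts through $W$.

\subsection{Rotation}
We view objects of $D^b_I(\Fl)$ as equivariant complexes $\cA(x,y)$ on $\Fl\times\Fl$. On $\Fl^n$, with coordinates $x_0,\ldots,x_{n-1}$ and with $x_n=\gamma x_0$, put
\[
\cK(\cA_1,\ldots,\cA_n)=\bigotimes_{i=1}^n\cA_i(x_{i-1},x_i).
\]
This complex is $\bT$-equivariant. Pushing it forward along the map that forgets $x_i$, for $0<i<n$, convolves $\cA_i$ with $\cA_{i+1}$. The \emph{rotation}
\[
\tau(x_0,\ldots,x_{n-1})=(x_1,\ldots,x_n)
\]
commutes with $\bT$ and satisfies $\tau^n=\gamma$. Moreover $\tau^*\cK(\cA_2,\ldots,\cA_n,\cA_1)=\cK(\cA_1,\ldots,\cA_n)$.

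\subsection{Cohomology}\label{cohomology}
Let $T_0\subset T$ be the maximal $\bF$-split subtorus, and put $\Lambda=\{\mu(t):\mu\in X_*(T_0)\}$. This group has finite index in $\pi_0(\bT)$ and acts freely on $\Fl$. The orbit of $\gamma$ is closed, so the support of $\cK$ is bounded modulo $\Lambda$. Thus it lies in a closed subscheme $Y$ that is a locally finite union of $\Lambda$-translates of one projective variety, and $Y/\Lambda$ is proper (compare \cite{BI}).

The Mayer--Vietoris complex of this covering shows that $R\Gamma_c(Y,\cK)$ is perfect over $\CC[\Lambda]$. For a character $\kappa$ of $B(T)$, it also gives
\[
R\Gamma_c(Y,\cK)\otimes^L_{\Lambda}\kappa^{-1}\cong R\Gamma(\Lambda,R\Gamma(Y,\cK)\otimes\kappa^{-1}).
\]
Let $\rH_\kappa(\cA_1,\ldots,\cA_n)$ be the space of $\bT$-invariants in the cohomology of this complex. It is finite-dimensional, and pullback by $g\in\bT$ acts on it as $\kappa(g)$.

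We need an equivariant variant. Let $A\cong\Gm^d$ be the maximal subtorus of $A_M\cap G_{\mathrm{der}}$, and let $\Omega=\prod_{i=1}^d(\mathbf A^{n_i}\smallsetminus0)$. Replacing $Y$ by $Y\times^A\Omega$ defines $\rH_{\kappa,\Omega}$. If all $n_i=1$ this is $\rH_\kappa$. As the $n_i$ grow, it stabilizes in each degree to $A$-equivariant cohomology.

A cocharacter $\mu$ of $T_0$ gives an action of $\Gm$ on $Y\times^A\Omega$. Pullback along the action map sends a class $c$ to $c+\varepsilon\,\iota_\mu(c)$, where $\varepsilon\in\rH^1(\Gm)$ is the Kummer class. The operator $\iota_\mu$ has degree $-1$ and is additive in $\mu$, and we extend it $\CC$-linearly. It vanishes for central $\mu$. By base change, it equals $\pi^*\pi_*$ in the Gysin sequence of the map $\pi$ to the quotient stack by $\Gm$.

\subsection{Wakimoto sheaves and their constant terms}
The Wakimoto sheaves \cite[\S3]{AB} give a monoidal functor $\lambda\mapsto\cW_\lambda$ from $X$ to $D^b_I(\Fl)$. We normalize them so that, for dominant $\lambda$, $\cW_\lambda$ is the extension by zero of the constant sheaf on $It^\lambda I/I$. The trace function of $\cW_\lambda$ over $\F_{q^n}$ is then $q^{n\langle\rho,\lambda\rangle}\theta_\lambda$. The shift $\cJ_\lambda=\cW_\lambda[\langle2\rho,\lambda\rangle]$ is perverse.

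For $Q=LN_Q$, define $\cA_Q(x_Q,\bar y)$ to be the compactly supported direct image of $\cA(x,\cdot)$ under the retraction. We order ${}^LW$ by the closure relation among the cells $Q\backslash QwB$.

\begin{lemma}\label{triangular}
The $(w,w')$ entry of $(\cW_\lambda)_Q$ vanishes unless $w'\le w$. The $(w,w)$ entry is $\cW^L_{w\lambda}$, up to an even shift. Likewise $(\theta_\lambda)_Q$ is triangular, with diagonal entries $\theta^L_{w\lambda}$.
\end{lemma}
\begin{proof}
Let $\lambda$ be dominant. The stalks of $\cW_\lambda(wI,\cdot)$ are nonzero exactly at the points $y=wnt^\lambda I$ with $n\in N_B(k[[t]])$. The $\bF$-point $Qwnt^\lambda$ lies in $Q\backslash QwB$, so its reduction modulo $t$ lies in the closure of that cell. Thus $w(y)\le w$.

Factor $wnw^{-1}=n_1n_2n_3$ along $N_Q$, $L$, and the opposite of $N_Q$. Then $w(y)=w$ if and only if $t^{-w\lambda}n_3t^{w\lambda}\in wIw^{-1}$, in which case $y=n_1n_2t^{w\lambda}wI$. These points form an affine space bundle over the cell of $t^{w\lambda}$ in $\Fl_L$. Its rank is $\sum\langle\alpha,w\lambda\rangle$, summed over $\alpha\in\Phi(N_Q)\cap w\Phi^+$. This proves all assertions for dominant $\lambda$. The assertion about functions follows for all $\lambda$ by multiplicativity.

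For general $\lambda$, write $\cW_\mu*\cW_\lambda=\cW_{\mu+\lambda}$ with $\mu$ and $\mu+\lambda$ dominant. The constant term of a convolution has a filtration whose graded pieces are the terms of the matrix product. Fix $w'$, and take $w$ minimal such that $(\cW_\lambda)_Q(w,w')\ne0$. Only one term then contributes to $(\cW_{\mu+\lambda})_Q(w,w')$. It is an even shift of $\cW^L_{w\mu}*(\cW_\lambda)_Q(w,w')$, which is nonzero because $\cW^L_{w\mu}$ is invertible. So $w'\le w$. The same formula with $w=w'$ gives the diagonal entries.
\end{proof}

\begin{lemma}\label{cyclic}
Suppose $T\subset L$. The compactly supported direct image of $\cK(\cA_1,\ldots,\cA_n)$ under the retraction of all coordinates is $\cK(\cA_{1,Q},\ldots,\cA_{n,Q})$, up to an even shift on each component. The identification commutes with $\bT$ and with rotation.
\end{lemma}
\begin{proof}
Let $N_i\subset N_Q(\bF)$ be the stabilizer of $\bar x_i$. The fiber over $(\bar x_i)$ consists of the chains $x_i=n_i\bar x_i$, where $n_n=\gamma n_0\gamma^{-1}$. Put $m_i=n_{i-1}^{-1}n_i$, so that $\cA_i(x_{i-1},x_i)=\cA_i(\bar x_{i-1},m_i\bar x_i)$. The complex on the fiber is therefore pulled back from the stack
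\[
\prod_{i=1}^n N_{i-1}\backslash N_Q(\bF)/N_i .
\]
Here we restrict to a bounded part, and let each $N_{i-1}$ act through its quotient by a congruence subgroup of one large level. The complex that computes $\bigotimes\cA_{i,Q}$, on $\prod N_Q(\bF)/N_i$, is pulled back from the same complex on this stack.

Both maps to the stack are smooth, with affine spaces as fibers. This is clear for the second map. For the first, filter $N_Q$ by a $T$-stable central series with vector quotients. On each quotient $(n_i)\mapsto(m_i)$ is an $\bF$-linear isomorphism, because $\gamma$ is regular. So each step contributes the quotient of a lattice by a sublattice.

The K\"unneth formula and the trace maps now give the isomorphism, in families over $(\bar x_i)$. It is canonical and does not single out an index $i$. Hence it commutes with $\bT$ and $\tau$.
\end{proof}

From now on $\cK_\lambda=\cK(\cW_\lambda,\ldots,\cW_\lambda)$, with $r$ entries. A cyclic sequence $w_0\ge\cdots\ge w_r=w_0$ is constant. So the two lemmas give, compatibly with $\bT$ and $\tau$:
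\begin{equation}\label{CT}
\text{the direct image of $\cK_\lambda$ under retraction is $\textstyle\bigoplus_{w\in{}^LW}\cK^L_{w\lambda}$, up to even shifts.}
\end{equation}

\section{Nearby cycles and the rotation operator}\label{nearby}

Fix $\nu\in X$. For $\mu\in X$ let $\mathsf X^\mu$ be the operator
\[
\rH_{\kappa,\Omega}(\cJ_\nu)=\rH_{\kappa,\Omega}(\cJ_{\nu-\mu},\cJ_\mu)\xrightarrow{\tau^*}\rH_{\kappa,\Omega}(\cJ_\mu,\cJ_{\nu-\mu})=\rH_{\kappa,\Omega}(\cJ_\nu).
\]
Rotating a three-step chain twice shows that $\mathsf X^\mu\mathsf X^{\mu'}=\mathsf X^{\mu+\mu'}$.

For $f=\sum f_\mu\theta_\mu\in R^W$, put $df(\kappa)=\sum f_\mu\kappa(\mu)\mu$. This vector of $X_*(T)\otimes\CC$ is Galois invariant, because $f$ and $\kappa$ are.

\begin{prop}\label{ST}
There is $e\in\widehat S$, depending only on $G$ and $\nu$, such that the following hold on $\rH_{\kappa,\Omega}(\cJ_\nu)$ for every $f\in R^W$:
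\[
\textup{(a)}\quad\sum_\mu f_\mu\,e(\mu)\,\mathsf X^\mu=f(\kappa),\qquad\qquad\textup{(b)}\quad\iota_{df(\kappa)}=0 .
\]
\end{prop}

\subsection{The degeneration}
Choose a finite Galois extension $F'=k(\!(t')\!)$ of $\bF$ that splits $T$. Let $O'=k[[y']]$ be a second copy of its ring of integers. Let $y\in O'$ correspond to $t$, and let $\eta$ be the generic point of $O'$.

For an $O'$-algebra $C$, let $C\langle t\rangle$ be the completion of $C[t]$ along $t(t-y)$. Gaitsgory's family $\mathbf{Fl}$ is the quotient of $C\mapsto G(C\langle t\rangle[1/t(t-y)])$ by the group of elements of $G(C\langle t\rangle)$ that lie in $B$ at $t=0$. It is ind-projective over $O'$, with special fiber $\Fl$ and generic fiber $\Fl\times\Gr$.

Since $O'\langle t\rangle=O'[[t]]$, the group $G(\bF)$ acts on $\mathbf{Fl}$. On the generic fiber $\gamma$ acts as $(\gamma,\gamma_y)$, where $\gamma_y$ is its Taylor expansion at $t=y$. This element is integral, with strongly regular reduction and split centralizer. Its fixed locus in $\Gr$ is therefore the discrete set $X_*(T)$.

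Let $\IC_V$ be the Satake sheaf of $V\in\mathrm{Rep}(\widehat G)$, and let $\mathsf C(\cA,V)$ be the nearby cycles of $\cA\boxtimes\IC_V$. We use the following facts from \cite{Gai} and \cite[\S3.6]{AB}; see also \cite{AR}.

\begin{thm}[Gaitsgory, Arkhipov--Bezrukavnikov]\label{GAB}
\textup{(1)} The K\"unneth formula and proper base change make $\mathsf C$ a monoidal functor of the pair $(\cA,V)$, with $\mathsf C(\cA,1)=\cA$. The sheaf $\mathsf Z(V)=\mathsf C(\cJ_0,V)$ is perverse, with unipotent action of inertia.

\textup{(2)} The perverse sheaves that are extensions of the $\cJ_\mu$ form a monoidal category containing every $\mathsf Z(V)$. For a suitable total order on $X$, compatible with addition, its objects have functorial filtrations $\cA_{\le\mu}$ in which $\mathrm{gr}_\mu\cA$ is a sum of copies of $\cJ_\mu$. The functor $\mathrm{gr}$ is monoidal, and $\mathrm{gr}\,\mathsf Z(V)\cong\bigoplus_\mu\cJ_\mu\otimes V_\mu$ monoidally in $V$.
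\end{thm}

The monoidal automorphisms of the restriction functor $\mathrm{Rep}(\widehat G)\to\mathrm{Rep}(\widehat S)$ form the torus $\widehat S$. Since inertia acts unipotently, it acts trivially on $\mathrm{gr}\,\mathsf Z(V)$.

\subsection{Proof of Proposition \ref{ST}}
For complexes with an action of inertia, define $\tH$ like $\rH_{\kappa,\Omega}$, but take derived inertia invariants as well. Then
\[
\tH(\cJ_\nu)=\rH_{\kappa,\Omega}(\cJ_\nu)\oplus\varepsilon\,\rH_{\kappa,\Omega}(\cJ_\nu),
\]
where $\varepsilon$ is the Kummer class of $y'$. All maps below commute with $A\times\Lambda$, so we leave $\Omega$ and the $\Lambda$-cohomology out of the notation.

Let $V$ be irreducible, and put $\cA_1=\mathsf C(\cJ_0,V)$ and $\cA_2=\mathsf C(\cJ_\nu,V^*)$. The duality maps $1\to V^*\otimes V$ and $V\otimes V^*\to1$ define an operator
\[
\mathsf S\colon\ \tH(\cJ_\nu)\xrightarrow{\mathrm{coev}}\tH(\cA_2,\cA_1)\xrightarrow{\tau^*}\tH(\cA_1,\cA_2)\xrightarrow{\mathrm{ev}}\tH(\cJ_\nu).
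\]
We compute $\mathsf Sc$ in two ways, for $c\in\rH_{\kappa,\Omega}(\cJ_\nu)$.

\smallskip\emph{Step 1: the special fiber.}
The complex $\cK(\cA_2,\cA_1)$ is the pullback of $\cA_2\boxtimes\cA_1$ from the square of the Hecke stack $I\backslash\Fl$. Both $\tH$ and $\tau^*$ are defined, functorially, for any complex on that square. Apply them to the perverse subsheaf
\[
\sum_\mu(\cA_2)_{\le\nu-\mu}\boxtimes(\cA_1)_{\le\mu}
\]
and to its quotient $\bigoplus_\mu\mathrm{gr}_{\nu-\mu}\cA_2\boxtimes\mathrm{gr}_\mu\cA_1$. The convolutions of the subsheaf, in the two orders, are $(\cA_2*\cA_1)_{\le\nu}$ and $(\cA_1*\cA_2)_{\le\nu}$. By functoriality of the filtration, $\mathrm{coev}$ factors through the first, and the restriction of $\mathrm{ev}$ to the second factors through $\mathrm{gr}_\nu$. So $\mathsf S$ may be computed on the quotient, where inertia acts trivially.

On the quotient, $\mathrm{coev}$ and $\mathrm{ev}$ are the duality maps of the weight spaces $V_\mu$, except that $\mathrm{ev}$ is preceded by the isomorphism $\mathrm{gr}\,\mathsf Z(V)*\cJ_\nu\cong\cJ_\nu*\mathrm{gr}\,\mathsf Z(V)$ induced by $\mathsf C$. This isomorphism is monoidal in $V$. It therefore differs from the one given by $\cJ_\mu*\cJ_\nu=\cJ_{\mu+\nu}=\cJ_\nu*\cJ_\mu$ by an element $e_0\in\widehat S$, which does not depend on $\gamma$. Hence
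\begin{equation}\label{special}
\mathsf Sc=\sum_\mu\dim V_\mu\cdot e_0(\mu)\,\mathsf X^\mu c .
\end{equation}

\smallskip\emph{Step 2: passage to the generic fiber.}
The map from chains to a power of the Hecke stack extends over $O'$, since $\gamma$ acts on $\mathbf{Fl}$. The base change morphism for nearby cycles, followed by proper base change, gives
\[
\mathrm{sp}\colon\tH\big((\mathsf C(\mathcal B_i,V_i))_i\big)\longrightarrow\rH^*\big((\Fl\times\Gr)^n_\eta,\ \cK((\mathcal B_i)_i)\boxtimes\cK_y((\IC_{V_i})_i)\big),
\]
where $\cK_y$ is formed on $\Gr^n$ using $\gamma_y$. This map is functorial. It commutes with convolution, by the definition of the monoidal structure of $\mathsf C$. It commutes with $\tau$, which is an automorphism of the whole family.

For $n=1$ and $V_1=1$, the map has components $\mathrm{sp}_\mu\colon\tH(\cJ_\nu)\to\rH^*(\Fl_\eta,\cK(\cJ_\nu))$, indexed by the fixed points $\mu\in X_*(T)$ of $\gamma_y$. We identify the target with the source, using the constant family.

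The generic counterpart of $\mathsf S$ is the identity on the factor $\Fl$. On the factor $\Gr$, its component at the fixed point $0$ is a morphism $\bigoplus_\mu\CC\to\CC$, summed over the finitely many $\mu$ in the support of $\IC_V$. This is an $A\times\Lambda$-equivariant morphism over $\eta$ between constant sheaves in degree $0$. It is therefore given by numbers $n_\mu$, and
\begin{equation}\label{generic}
\mathrm{sp}_0(\mathsf Sc)=\sum_\mu n_\mu\,\mathrm{sp}_\mu(c).
\end{equation}

\smallskip\emph{Step 3: the numbers $n_\mu$.}
Over $\bar\eta$, conjugate $\gamma_y$ into the arc group of $S$, and work $S$-equivariantly. Let $\mathsf F_\mu(V)$ be the equivariant cohomology of the stalk of $\IC_V$ at $\mu$, tensored with the fraction field of $\rH^*_S(\mathrm{pt})$. By \cite{Lus} it has dimension $\dim V_\mu$ and parity $\langle2\rho,\mu\rangle$.

The localization theorem, applied to the fibers of the convolution map, makes $\bigoplus_\mu\mathsf F_\mu$ a monoidal functor. So it carries $(\mathrm{coev},\mathrm{ev})$ to a duality between $\mathsf F_\mu(V)$ and $\mathsf F_{-\mu}(V^*)$. At the fixed chain $(0,\mu)$, rotation is the flip of these two factors: the element $\gamma_y$ acts trivially on them because it lies in a connected group. Thus $n_\mu$ is the superdimension of $\mathsf F_\mu(V)$:
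\[
n_\mu=(-1)^{\langle2\rho,\mu\rangle}\dim V_\mu .
\]

\smallskip\emph{Step 4: the maps $\mathrm{sp}_\mu$.}
The sheaf $\cJ_\nu\boxtimes\IC_1$ extends to the constant family on $\Fl\times\operatorname{Spec}O'\subset\mathbf{Fl}$. Form the complex $\cK$ on $\mathbf{Fl}$ from this extension. By proper base change $c$ extends uniquely to a class $\tilde c$ on $\mathbf{Fl}$, and $\mathrm{sp}(c)$ is the generic restriction of $\tilde c$.

Since $t'-y'$ divides $t-y$ in $O'[[t']]$, we may define
\[
g_\mu=\Nm_{F'/\bF}\,\mu(t'-y')\ \in\ T\big(O'[[t]][1/t(t-y)]\big).
\]
It commutes with $\gamma$, $A$ and $\Lambda$. Its specialization in $\bT$ has class $\mu$ in $B(T)$. So the restriction of $g_\mu^*\tilde c$ to $\Fl\times\operatorname{Spec}O'$ is the constant class $\kappa(\mu)c$.

Now consider $g_\mu$ on the generic fiber. At $t=y$ it has valuation $\mu$, so it moves the point $0\in\Gr$ to $\mu$. At $t=0$, write $t'-y'=(-y')(1-t'/y')$. The second factor acts trivially on cohomology, since it belongs to the family $1-zt'$ with $z\in\mathbf A^1$. The first factor contributes $\bar\mu(-y')$, where $\bar\mu\in X_*(T_0)$ is the sum of the translates of $\mu$ under $\mathrm{Gal}(F'/\bF)$. It acts as $1+\varepsilon\iota_{\bar\mu}$. We conclude that
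\begin{equation}\label{spmu}
\mathrm{sp}_\mu(c)=\kappa(\mu)\,(c-\varepsilon\,\iota_{\bar\mu}c).
\end{equation}
In particular $\mathrm{sp}_0$, which commutes with multiplication by $\varepsilon$, is the identity.

\smallskip\emph{Step 5: comparison.}
Let $f$ be the character of $V$. The sign $(-1)^{\langle2\rho,\mu\rangle}$ is constant on the weights of $V$. By Galois invariance, $\sum\dim V_\mu\,\kappa(\mu)\bar\mu=[F':\bF]\,df(\kappa)$. Substitute \eqref{special} and \eqref{spmu} into \eqref{generic}. The terms without $\varepsilon$ give (a), with $e=(-1)^{2\rho}e_0$. The coefficient of $\varepsilon$ gives (b). The characters $f$ span $R^W$, so the proof is complete. \qed

\begin{cor}\label{eigen}
Every eigenvalue of $\tau^*$ on $\rH_\kappa(\cW_\lambda,\ldots,\cW_\lambda)$ has the form $\kappa(w\lambda)$ with $w\in W$.
\end{cor}
\begin{proof}
Take $\nu=r\lambda$. Up to a sign coming from the shifts, $\tau^*=\mathsf X^\lambda$. By Proposition \ref{ST}(a), every joint eigencharacter of the $\mathsf X^\mu$ lies in $e^{-1}W\kappa$. So the eigenvalues have the form $c\,\kappa(w\lambda)$, with a constant $c$ independent of $\gamma$ and $\kappa$.

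To find $c$, take $\kappa=1$ and $\gamma=\delta^r$ strongly regular, with $\delta\in t^\lambda S(\F_q[[t]])$. Then $u=\delta^{-1}\tau$ satisfies $u^r=1$, and acts by $c$ on $\rH^*(Y/\Lambda,\cK_\lambda)$. We compute the $u$-equivariant Euler characteristic by additivity over the fibers of the retraction for $Q=B$. By \eqref{CT}, each $w$ with $w\lambda=\lambda$ contributes one line, in even degree and with trivial action. Nothing else contributes. Hence $c=1$.
\end{proof}

\section{Truncated spaces of chains}\label{trunc}

In this section $r$ is good, $\gamma=\Nm\delta$ with $\delta\in T(E)$, and $T$ is elliptic in $M$. Let $Y\subset\Fl^r$ be the closure of the support of $\cK_\lambda$, and put $u=\delta^{-1}\tau$.

\subsection{The truncation}
For a chain $\mathbf x=(x_i)$ and $P\in\cP(M)$, define
\[
h_P(\mathbf x)=\frac1r\sum_{i=0}^{r-1}\big(H_P(x_i)-iH_M(\delta)\big).
\]
These points form a positive orthogonal set. Let $\Pi(\mathbf x)$ be their convex hull. Since $H_M(\gamma)=rH_M(\delta)$, we have $\Pi(u\mathbf x)=\Pi(\mathbf x)$. Also $\Pi(g\mathbf x)=\Pi(\mathbf x)+H_M(g)$ for $g\in\bT$.

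For $\xi\in\fa_M$, let $Y^\xi\subset Y$ be the open subset where $\xi\in\Pi(\mathbf x)$. Call $\xi$ \emph{generic} if, for all $M\subset L\subsetneq L'$, its component in $\fa_L^{L'}$ is not a rational vector.

Put $\bT_1=(1-\sigma)\bT$ and $\Lambda_1=(1-\sigma)\Lambda$. For a locally closed subset $Z\subset Y$ stable under $\bT_1$ and $u$, set
\[
\bH(Z)=\rH^*_c(Z/\Lambda_1,\cK_\lambda)^{\bT_1}.
\]
We have $u^r=\delta^{-r}\gamma\in\bT_1$, so $u^r=1$ on $\bH(Z)$. Since $T$ is elliptic in $M$, the group $\Lambda_1$ has finite index in the kernel of $H_M$ on $\Lambda$. Hence $Y^\xi/\Lambda_1$ is of finite type.

\begin{thm}\label{trivial}
If $\xi$ is generic, then $u$ acts trivially on $\bH(Y^\xi)$.
\end{thm}

\subsection{A lemma on torus actions}
Fix an $r$th root of unity $\zeta\neq1$, and denote $\zeta$-eigenspaces of $u$ by a subscript. Let $\mathsf N_\Omega=\rH_{\kappa,\Omega}(\cW_\lambda,\ldots,\cW_\lambda)_\zeta$, and let $\mathsf N_\infty$ be its limit as all $n_i\to\infty$.

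\begin{lemma}\label{jordan}
Suppose that $\mathsf N_\infty$ is nonzero and finite-dimensional. For every nonzero $a\in X_*(A)\otimes\CC$ there is an $\Omega$ such that $\iota_a\ne0$ on $\mathsf N_\Omega$.
\end{lemma}
\begin{proof}
Write $\iota_a=\sum a_i\iota_i$, with $a_1\ne0$ say. The equivariant Chern class $c$ of the first factor of $A$ acts nilpotently on $\mathsf N_\infty$. Let $v$ generate a Jordan block of size $n$. Take $n_1=n$, and take the other $n_i$ very large. In any fixed range of degrees we then have $\iota_i=0$ for $i>1$, because all classes descend to the quotient by the $i$th factor.

Let $\pi$ be the quotient map of $Y\times^A\Omega$ by the first factor. In the same range of degrees, the corresponding cohomology of the quotient is
\[
\mathsf N_\infty\otimes\rH^*(\mathbf P^{n-1})=\mathsf N_\infty[h]/(h^n),
\]
and the Euler class of $\pi$ is $c-h$. The element $v'=\sum_{j=0}^{n-1}c^jh^{n-1-j}v$ is killed by $c-h$, so it lies in the image of $\pi_*$. Its class in the cokernel $\mathsf N_\infty/c^n\mathsf N_\infty$ of $c-h$ is $nc^{n-1}v\ne0$. So $\pi^*v'\ne0$, and $\iota_1=\pi^*\pi_*\ne0$.
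\end{proof}

\subsection{Proof of Theorem \ref{trivial}}
We use induction on the semisimple rank of $G$, for all $\lambda$ and $\xi$ at once.

\smallskip\emph{Step 1: the unstable strata.}
Let $Y^0\subset Y$ be the open and closed subset where $\Pi(\mathbf x)\subset\xi+\fa_M^G$. For $v\in\fa_M^G$, let $Y_v\subset Y^0$ be the locus where $\xi-v$ is the point of $\Pi(\mathbf x)$ nearest to $\xi$. Thus $Y_0=Y^\xi$.

The vector $v$ lies in the chamber of a unique parabolic $Q=LN_Q\supset M$. The linear form $(v,\cdot)$ attains its maximum on $\Pi(\mathbf x)$ along the $Q$-face, and this face is the polytope $\Pi^L(\mathbf x_Q)$ of the retracted chain. So $Y_v$ is defined by the condition
\[
\xi-v\in\Pi^L(\mathbf x_Q).
\]
In particular only finitely many $v$ of bounded length occur. Since $\Pi$ shrinks under specialization, the union of the strata with $|v|<c$ is open, and each stratum is open and closed in the union of those with the same $|v|$.

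Let $v\ne0$, so that $L\ne G$. The sum of the $H_Q(x_i)$ is constant on $Y_v$, so by semicontinuity each $H_Q(x_i)$ is locally constant there. Filter $Y_v$ by the sum of the lengths of the $w(x_i)$. This filtration is stable under $u$ and $\bT_1$, and the retraction is a morphism on each piece. By \eqref{CT}, $\bH(Y_v)$ is built equivariantly from the groups $\bH$ attached to the data $(L,w\lambda,\xi-v)$. The point $\xi-v$ is generic for $L$. So $\bH(Y_v)_\zeta=0$ by induction.

Compactly supported cohomology commutes with increasing open unions. Therefore
\begin{equation}\label{HN}
\bH(Y^\xi)_\zeta\cong\bH(Y^0)_\zeta .
\end{equation}
The same holds after applying $-\times^A\Omega$, by the Leray spectral sequence over $\Omega/A$.

\smallskip\emph{Step 2: the choice of $\kappa$.}
Suppose that $\bH(Y^\xi)_\zeta\ne0$. By \eqref{HN}, the finitely generated $\CC[B(T)]$-module $\bH(Y)_\zeta$ is nonzero. Choose $\kappa$ in its support. There are spectral sequences
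\begin{equation}\label{tor}
\mathrm{Tor}_*^{\CC[B(T)]}\big(\bH(Y\times^A\Omega)_\zeta,\ \kappa\big)\ \Longrightarrow\ \mathsf N_\Omega .
\end{equation}
For $\Omega=A$, the nonzero $\mathrm{Tor}_0$ of highest degree survives. So $\zeta$ is an eigenvalue of $u$ on $\rH_\kappa$. The Gysin sequences then show that $\mathsf N_\infty\ne0$.

The torus $A$ acts on $Y^\xi$ with finite stabilizers. Indeed, suppose that $\mathbf x$ is fixed by a nontrivial subtorus, with centralizer $L$. Then $\Pi(\mathbf x)$ projects to a single rational point of $\fa_L$, so it does not contain $\xi$. It follows that the limit of $\bH(Y^\xi\times^A\Omega)$ lives in finitely many degrees.

Up to $\Lambda$-translation, $Y$ is a finite disjoint union of pieces of the form $Y^0$, for central translates of $\xi$. So \eqref{HN} and \eqref{tor} show that $\mathsf N_\infty$ is finite-dimensional.

\smallskip\emph{Step 3: $\kappa$ is isolated.}
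Since $T$ is elliptic in $M$, each $df(\kappa)$ lies in $X_*(A_M)\otimes\CC$. By Proposition \ref{ST}(b) and Lemma \ref{jordan}, it is central.

Let $W_\kappa$ be the stabilizer of $\kappa\in\widehat S$. Every $W_\kappa$-invariant vector has the form $df(\kappa)$ with $f\in R^W$. To see this, choose a function with that differential at $\kappa$ and with differential zero at the other points of $W\kappa$, and symmetrize it. So all $W_\kappa$-invariant vectors are central. Equivalently, every element of $X$ with zero projection to $\fa_G$ is torsion in $X_{W_\kappa}$.

Let $\mu\in X_*(T)$ lift the class of $\delta$ in $B(T)$. By Corollary \ref{eigen}, $\zeta=\kappa(w\lambda-\mu)$ for some $w$. Since $Y\neq\emptyset$, the projection of $r\lambda$ to $\fa_G$ is $H_G(\gamma)=rH_G(\delta)$. So $w\lambda-\mu$ is torsion in $X_{W_\kappa}$, and by Lemma \ref{torsion} its order is prime to $r$. As $\kappa$ factors through $X_{W_\kappa}$ and $\zeta^r=1$, we get $\zeta=1$. This is a contradiction. \qed

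\section{Calculation of traces}\label{traces}

\begin{prop}\label{iwahori}
Theorems \ref{main}\textup{(a)} and \ref{kappa} hold for $J=I$ and $\phi=\theta_\lambda$.
\end{prop}

\subsection{The weighted identity}
Assume first that $T$ is elliptic in $M$, and put $\sigma'=u^{-1}\sigma$. A chain is fixed by $\sigma'$ exactly when
\[
x_0\in\Fl(\F_{q^r})\qquad\text{and}\qquad x_{i+1}=\delta\sigma(x_i)\ \text{ for all }i.
\]
Omit the common factor $q^{r\langle\rho,\lambda\rangle}$ from all local traces on $\cK_\lambda$. The local trace of $\sigma$ is then $\prod_i\theta_\lambda(x_{i-1},x_i)$. The local trace of $\sigma'$ is $\theta_\lambda(x_0,\delta\sigma x_0)$, computed over $E$. Indeed, the trace of a tensor product of maps composed with the cyclic permutation is the trace of the composite of the maps.

Let $n(\xi)$ and $n'(\xi)$ be the sums of these local traces over the fixed points of $\sigma$ and $\sigma'$ in $Y^\xi$.

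Let $\xi$ be generic. By Theorem \ref{trivial}, $\sigma$ and $\sigma'$ have the same trace on $\bH(Y^\xi)$. The trace of $\sigma$ is the average of the traces of $g\sigma$ on $\rH_c^*(Y^\xi/\Lambda_1,\cK_\lambda)$, where $g$ runs over representatives of $\pi_0(\bT_1/\Lambda_1)$. We evaluate these by the Grothendieck--Lefschetz formula.

Since $\Lambda_1^\sigma=1$, the fixed points of $g\sigma$ on $Y^\xi/\Lambda_1$ form the disjoint union of the fixed points of $ag\sigma$ on $Y^\xi$, for $a$ in the finite set $\Lambda_1/(1-\sigma)\Lambda_1$. Write $ag=h^{-1}\sigma(h)$ with $h\in\bT$. Translation by $h$ identifies the latter with the fixed points of $\sigma$ on $Y^{\xi+H_M(h)}$. The same elements $h$ work for $\sigma'$, because $u$ commutes with $\bT$. So there are finitely many $\xi_j\in H_M(\bT)$, independent of $\xi$, such that
\[
\sum_jn(\xi+\xi_j)=\sum_jn'(\xi+\xi_j).
\]
Integrate over the compact group $(H_M(M(\bF))+\fa_M^G)/H_M(\Lambda^\sigma)$, in which almost every point is generic. This gives
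\begin{equation}\label{counts}
\sum_{\mathbf x\in\Lambda^\sigma\backslash\Fl(\F_q)^r}\vol\Pi(\mathbf x)\prod_{i=1}^r\theta_\lambda(x_{i-1},x_i)
=\sum_{x\in\Lambda^\sigma\backslash\Fl(\F_{q^r})}v_M(x)\,\theta_\lambda(x,\delta\sigma x).
\end{equation}
On the right we have used that $h_P(\mathbf x)=H_P(x_0)$ for a chain fixed by $\sigma'$.

On the left, write $h_P(\mathbf x)=H_P(x_0)+Z_P$, and expand the volume by \eqref{product}. The term for $Q\ne G$ depends only on the retractions, so \eqref{descent} applies to it. By Lemma \ref{triangular}, a retracted chain that contributes has a constant index $w$, and each $H_Q(x_i)-H_Q(x_{i-1})$ is the projection of $w\lambda$ to $\fa_L$. These $r$ equal differences add up to $rH_L(\delta)$. So $Z_Q=0$, and $p_Q(Z_Q)=0$.

Only the term $Q=G$ remains, and it replaces $\vol\Pi(\mathbf x)$ by $v_M(x_0)$. Summing over $x_1,\ldots,x_{r-1}$ now gives $\theta_{r\lambda}(x_0,\gamma x_0)$. Since $\Lambda^\sigma$ is discrete and cocompact in $T(F)$, equation \eqref{counts} becomes \eqref{WFL}.

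For general $T$, we may conjugate by $M(F)$ and assume that $T$ is elliptic in a Levi subgroup $M_1$ with $S\subset M_1\subset M$. By \cite[\S7]{Ar88}, $v_M(x)$ is a fixed linear combination of volumes of $Q$-faces of $(H_P(x))_{P\in\cP(M_1)}$. By \eqref{descent} and Lemma \ref{triangular}, the two sides of \eqref{WFL} are then the same linear combination of the terms $\TO^L_{M_1}(\delta,\theta_{w\lambda})$ and $\OO^L_{M_1}(\gamma,\theta_{rw\lambda})$. These agree by the elliptic case.

\subsection{The identity for $\kappa$}
Let $r$ be arbitrary, and let $\gamma$ and $\kappa$ be as in Theorem \ref{kappa}. On $\rH_\kappa(\cW_\lambda,\ldots,\cW_\lambda)$ we have $(\tau^*)^r=\kappa(\gamma)$. By Corollary \ref{eigen}, the eigenvalues of $\tau^*$ have order prime to $r$. Hence $\tau^*$ is the scalar $\kappa(\gamma)^{1/r}$, and
\[
\Tr(\tau^{-1}\sigma,\rH_\kappa)=\kappa(\gamma)^{-1/r}\Tr(\sigma,\rH_\kappa).
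\]
Replace $\Lambda$ by $\Lambda\cap\ker\kappa$, and apply the Grothendieck--Lefschetz formula on $Y/\Lambda$. Up to one common nonzero factor, the two traces are sums over $g\in B(T)$. The summand is $\kappa(g)^{-1}$ times the sum of the local traces at the fixed points of $g\tau^{-1}\sigma$, respectively $g\sigma$, taken modulo $\Lambda^\sigma$.

The fixed chains of $g\tau^{-1}\sigma$ correspond to the points of $\Fl$ fixed by $\gamma^{-1}(g\sigma)^r$. By Lang's theorem, such points exist exactly when $\gamma^{-1}(g\sigma)^r=c^{-1}\sigma^rc$ for some $c\in G(\bF)$. In that case $\delta=cg\sigma(c)^{-1}$ lies in $G(E)$ and has norm $c\gamma c^{-1}$, and the sum of local traces is the twisted orbital integral of $\theta_\lambda$ at $\delta$. This construction is inverse to $\delta\mapsto\inv(\gamma,\delta)$.

In the same way, the fixed chains of $g\sigma$ give the orbital integral of $\theta_{r\lambda}$ at the class $\gamma'$ with $\inv(\gamma,\gamma')=g$. Replacing $\kappa$ by $\kappa^{-1}$ gives the required identity. This proves Proposition \ref{iwahori}. \qed

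\section{The fundamental lemma for parahoric Hecke algebras}\label{final}

We write \S\S\ref{idem}--\ref{compare} over $F$. They hold equally for twisted integrals over $E$, with $q^r$ in place of $q$, because all the kernels involved are invariant under $\sigma$.

\subsection{Factoring through the idempotent}\label{idem}
Let $\cH_J\subset\cH$ be the subalgebra generated by $R$ and the functions supported on $J$. It is the Iwahori Hecke algebra of the Levi subgroup $G_J$ with roots $\Phi_J$. Put
\[
d_J=\prod_{\alpha\in\Phi_J^+}(1-q^{-1}\theta_{-\alpha^\vee}),\qquad\Delta_J=\prod_{\alpha\in\Phi_J^+}(1-\theta_{-\alpha^\vee}).
\]

\begin{lemma}\label{factor}
Every $g\in d_JR$ has the form $\sum_ia_ie_Ja'_i$ with $a_i,a_i'\in R$. Every $z\in R^{W_J}$ equals $\sum_{v\in W_J}v(g)$ for some $g\in d_JR$.
\end{lemma}
\begin{proof}
The derived group of $\widehat G_J$ is simply connected. So $R$ is free over $R^{W_J}$, and the pairing $\langle f,f'\rangle=\sum_{v\in W_J}v(ff'/\Delta_J)$ is perfect \cite[\S1]{KL}. The algebra $\cH_J$ acts faithfully on $\cH_Je_J\cong R$. By Macdonald's formula, $e_J$ acts there as a nonzero multiple of $f\mapsto\langle f,d_J\rangle$. If $(a_i)$ and $(a_i')$ are dual bases, then $\sum a_ie_Ja_i'$ acts as that multiple of $d_J$. This proves the first assertion.

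The sums $\sum_v v(g)$ form an ideal of $R^{W_J}$. Each $W_J$-orbit in $\widehat S$ contains a point $\chi$ with $|\chi(\alpha^\vee)|\ge1$ for all $\alpha\in\Phi_J^+$, and then $d_J(\chi)\ne0$. Choose $g\in d_JR$ that is nonzero at $\chi$ and vanishes on the rest of the orbit. Its sum is nonzero at $\chi$. So the ideal has no zeros, and is the unit ideal.
\end{proof}

\subsection{Comparison of the two levels}\label{compare}
Let
\[
c(x)=\frac{1-q^{-1}x}{1-x},\qquad m_q(x)=\frac{xc'(x)}{c(x)}=\sum_{n\ge1}(1-q^{-n})x^n .
\]
For $\Sigma\subset\Phi$, and with $\Psi$ ranging as in \eqref{zonotope}, define the rational function
\[
\cV^G_L(\Sigma)=\sum_{\Psi\subset\Sigma}\vol(\fa_L^G/\Z\Psi^\vee)\prod_{\alpha\in\Psi}m_q(\theta_{\alpha^\vee}).
\]
For a minimal representative $w$ of a double coset in $W_L\backslash W/W_J$, put $J_w=L\cap wJw^{-1}$. This is a standard parahoric subgroup of $L$.

\begin{prop}\label{levels}
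For $g\in d_JR$, the elements
\[
z_{L,w}(g)=(-1)^{\dim\fa_L^G}\sum_{v\in wW_J}v(g)\,\cV^G_L(v\Phi_J^-)
\]
lie in $R^{W_{J_w}}$, and
\[
\OO^G_M(\gamma,g)=\sum_{L\supset M}\ \sum_{w\in W_L\backslash W/W_J}\OO^L_M\big(\gamma,z_{L,w}(g)\,e_{J_w}\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: moving the base point.}
Write $g=\sum_i(a_ie_J)(e_Ja_i')$, and rotate the resulting two-step chains. Up to the discriminant factor, $\OO^G_M(\gamma,g)$ becomes
\[
\sum_i\sum_{x_0,x_1}(e_Ja_i')(x_0,x_1)\,(a_ie_J)(x_1,\gamma x_0)\,v_M(x_1).
\]
For $Q\in\cP(L)$ and $\omega\in\fa_L^*$, let $f_Q^\omega$ be the kernel $f_Q(x,y)e^{\omega(H_Q(y)-H_Q(x))}$. Let $y_{Q,w}(\omega)\in e_{J_w}\cH_Le_{J_w}$ be the diagonal entry, at the orbit $L(F)wJ/J$, of
\[
\sum_i(e_Ja_i')_Q\,(a_ie_J)_Q^\omega .
\]
Expand $v_M(x_1)$ by \eqref{product}, with $Z_P=H_P(\gamma x_0)$, and apply \eqref{descent}. We obtain
\begin{equation}\label{variance}
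\OO^G_M(\gamma,g)=\sum_{L,w}\OO^L_M\Big(\gamma,\sum_{Q\in\cP(L)}p_Q(-\partial_\omega)y_{Q,w}(0)\Big).
\end{equation}
It remains to identify the inner sum.

\smallskip\emph{Step 2: $y_{Q,w}(\omega)$ lies in $R^{W_{J_w}}e_{J_w}$.}
Let $\chi\in\widehat S$ be generic, let $B_L'\supset S$ be a Borel subgroup of $L$, and put $B'=B_L'N_Q$. Consider the $I$-fixed vectors of the principal series induced from $(B',\chi)$, in the compact picture. By the Bruhat filtration, $\cH_J$ acts on them by block triangular matrices indexed by $W/W_J$. The diagonal blocks are principal series of $G_J$, again in the compact picture, and each contains one $J$-fixed line. Twisting a kernel by $\omega$ replaces $\chi$ by $\chi e^\omega$.

It follows that $y_{Q,w}(\omega)$ acts triangularly, for the Bruhat order of $B_L'$, on the $J_w$-fixed vectors of the principal series of $L$ induced from $(B'_L,\chi)$. So does $R^{W_{J_w}}e_{J_w}$, with distinct eigencharacters. Hence $y_{Q,w}(\omega)$ is triangular in the eigenbasis of this algebra.

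The isomorphism class of the principal series does not depend on $B'_L$, and opposite Borel subgroups give opposite orders. So $y_{Q,w}(\omega)$ is diagonal. It therefore lies in the fraction field of $R^{W_{J_w}}e_{J_w}$. Being integral over the center, it lies in $R^{W_{J_w}}e_{J_w}$ itself.

Take $B_L'=B\cap L$, and let $\pi_{Q,\chi}$ be the diagonal block at $wW_J$. Then the value of $y_{Q,w}(\omega)$ at $\chi$ is
\begin{equation}\label{value}
\sum_i\Tr\big(\pi_{Q,\chi}(e_Ja_i')\,\pi_{Q,\chi e^\omega}(a_i)\big).
\end{equation}

\smallskip\emph{Step 3: the sum over $Q$.}
The $R$-eigenlines of $\pi_{Q,\chi}$ are indexed by $v\in wW_J$, with $f\in R$ acting by $v(f)(\chi)$. Let $U_Q(\chi)$ be the matrix whose columns are the components of the spherical vector along these lines. By \cite[\S3]{Cas} it is triangular, with diagonal entries
\[
\prod_{\alpha\in\Phi(B')\cap v\Phi_J^-}c(\chi(\alpha^\vee)).
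\]
The operator $U_{Q'}(\chi)U_Q(\chi)^{-1}$ is the intertwining operator normalized to preserve the spherical vector. So $\pi_\chi=U_Q(\chi)^{-1}\pi_{Q,\chi}U_Q(\chi)$ is independent of $Q$. For adjacent $Q$ and $Q'$, this operator is unchanged when $\chi$ is twisted by an $\omega$ on their common wall. Thus
\[
\cR_Q(\omega)=U_Q(\chi)^{-1}U_Q(\chi e^\omega)
\]
is a $(G,L)$-family. It fixes the vector $(1,\ldots,1)$, which spans the image of $\pi_\chi(e_J)$. So \eqref{value} equals
\[
\sum_i\Tr\big(\cR_Q(\omega)\,\pi_{\chi e^\omega}(a_i)\,\pi_\chi(e_Ja_i')\big).
\]
By \eqref{family} and the sentence following it, the inner sum in \eqref{variance} takes the value $(-1)^{\dim\fa_L^G}\Tr(\cR_L\,\pi_\chi(g))$ at $\chi$.

The matrix $\pi_\chi(g)$ is diagonal, with entries $v(g)(\chi)$. By triangularity, the $v$th diagonal entry of $\cR_Q(\omega)$ is
\[
\prod_{\alpha\in\Phi(N_Q)\cap v\Phi_J^-}\frac{c(\chi(\alpha^\vee)e^{\omega(\alpha^\vee)})}{c(\chi(\alpha^\vee))}.
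\]
By \eqref{zonotope}, the $v$th diagonal entry of $\cR_L$ is therefore $\cV_L^G(v\Phi_J^-)(\chi)$.
\end{proof}

\subsection{Proof of Theorems \ref{main}(a) and \ref{kappa}}
Let $\phi=ze_J$ with $z\in R^{W_J}$. Apply Lemma \ref{factor} over $E$ to write $z=\sum_{v\in W_J}v(g)$. Since $1-q^{-1}x$ divides $1-q^{-r}x^r$, the element $b(g)$ lies in $d_JR$ over $F$. Also $\sum_vv(b(g))=b(z)$.

Apply Proposition \ref{levels} to $g$ over $E$, and to $b(g)$ over $F$. The terms with $L=G$ are the integrals of $\phi$ and $b(\phi)$. If $M=G$ there are no other terms, and the formula holds at every $\delta$, since it uses only the rotation in Step 1. So Theorem \ref{kappa} follows from Proposition \ref{iwahori}.

Now let $r$ be good. The left sides of the two formulas agree by Proposition \ref{iwahori}, so it suffices to match the terms with $L\ne G$. By induction on the semisimple rank, Theorem \ref{main}(a) holds for $L$. We are left to prove
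\begin{equation}\label{last}
\OO_M^L\big(\gamma,b(z^E_{L,w}(g))e_{J_w}\big)=\OO^L_M\big(\gamma,z_{L,w}(b(g))e_{J_w}\big),
\end{equation}
where $z^E$ is formed with the parameter $q^r$.

Grade $R$ by $X_L=X/\Z\Phi_L^\vee$. These integrals see only the homogeneous component whose degree is the class of $\gamma$, and that class lies in $rX_L$ because $\gamma$ is a norm. So we may average $z_{L,w}(b(g))$ over the group $\Hom(X_L,\mu_r)$, which fixes each $v(b(g))$.

For $\Psi$ as in the definition of $\cV_L^G$, the group $X_L/\Z\Psi^\vee$ has no $r$-torsion. Hence $\Hom(X_L,\mu_r)\to\mu_r^\Psi$ is surjective, and the average can be taken separately in each factor $m_q(\theta_{\alpha^\vee})$. Finally
\[
\frac1r\sum_{\zeta^r=1}m_q(\zeta x)=m_{q^r}(x^r).
\]
So the average is $b(z^E_{L,w}(g))$, which proves \eqref{last}. \qed

\subsection{Proof of Theorem \ref{main}(b)}
Take $M=S$ and $J=K$, and give the maximal compact subgroup of $S(F)$ volume $1$. Let $z_\mu$ be the sum of the $\theta_{\mu'}$ over the Weyl orbit of $\mu$. Write $\nu\le\mu$ if $\mu-\nu$ is a nonnegative rational combination of positive coroots. We expand all rational functions as power series in the $\theta_{-\alpha^\vee}$, $\alpha>0$.

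\begin{lemma}\label{asymptotic}
Fix $r\ge1$ and $\beta\in X$. If $\mu$ is sufficiently dominant and $\nu=\mu-\beta$, then $\TO_S^G(t^{\nu},z_\mu e_K)$ is the coefficient of $\theta_{-\beta}$ in $\cV_S^G(\Phi^-)$, formed with the parameter $q^r$.
\end{lemma}
\begin{proof}
This is clear for $G=S$, so let $G\ne S$ and use induction on the semisimple rank.

First let $\mu'$ be dominant and regular. By \eqref{descent} with $Q=B$, the integral $\TO^G_G(t^\nu,\theta_{\mu'})$ is $1$ if $\mu'=\nu$, and $0$ otherwise. In the first case the coset $S(F)I$ already contributes $1$. The integrand is nonnegative, so no other coset contributes. Since $v_S$ vanishes on $S(F)I$, we get $\TO_S^G(t^\nu,\theta_{\mu'})=0$.

Truncating the series for $1/d_K$ gives an element
\[
g=\theta_\mu\Big(1+\sum_{\beta'}c_{\beta'}\theta_{-\beta'}\Big)\in d_KR,
\]
where the sum is finite and independent of $\mu$, and no $\beta'$ satisfies $\beta'\le\beta$. For $\mu$ sufficiently dominant, all exponents of $g$ are dominant and regular. So $\TO_S^G(t^\nu,g)=0$.

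Apply Proposition \ref{levels}, and write each $z_{L,1}(g)$ as a combination of orbit sums for $W_L$. By Mazur's inequality, only those whose $L$-dominant exponent is $\ge\nu$ contribute. In the formula for $z_{L,1}(g)$, the terms with $v\ne1$ have no exponents $\ge\nu$, and neither do the terms involving some $\beta'$. So the relevant coefficients are those of $(-1)^{\dim\fa_L^G}\theta_\mu\cV_L^G(\Phi^-)$. Their exponents lie between $\nu$ and $\mu$, so the induction hypothesis applies when $L\ne G$.

It remains to see that
\[
\sum_L(-1)^{\dim\fa_L^G}\,\cV_L^G(\Phi^-)\,\cV_S^L(\Phi_L^-)=0 .
\]
Apply \eqref{product} to $Z_P=\sum_{\alpha\in\Phi^-\cap\Phi(P)}m_\alpha\alpha^\vee$ and $Z'=-Z$, with indeterminates $m_\alpha$. The left side is zero. Evaluate the right side by \eqref{family} and \eqref{zonotope}, and substitute $m_\alpha=m_{q^r}(\theta_{\alpha^\vee})$. This gives the displayed identity.
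\end{proof}

Let $\beta\in X\cap\fa_S^G$. For $\Psi\subset\Phi^+$ such that $\Psi^\vee$ is a basis of $\fa_S^G$, write $\beta=\sum_{\alpha\in\Psi}n_\alpha\alpha^\vee$, and put
\[
c_\Psi=\vol(\fa_S^G/\Z\Psi^\vee)\prod_{\alpha\in\Psi}(1-q^{-rn_\alpha}).
\]
Take $\delta=t^{\mu-\beta}$ and $\phi=z_\mu e_K$, with $\mu$ sufficiently dominant. Apply Lemma \ref{asymptotic} to $(r,\beta,\mu)$ and to $(1,r\beta,r\mu)$. We get
\[
\TO_S^G(\delta,\phi)=\sum_{\Psi:\ \text{all }n_\alpha\in\Z_{>0}}c_\Psi,
\qquad
\OO_S^G(\Nm\delta,b(\phi))=\sum_{\Psi:\ \text{all }rn_\alpha\in\Z_{>0}}c_\Psi .
\]
All terms are positive, and the second sum contains the first.

Suppose that $r$ is not good, so that some $X/\Z\Psi_0^\vee$ has $r$-torsion. We may replace $\Psi_0^\vee$ by the positive base of the root system $\Phi^\vee\cap\Z\Psi_0^\vee$. Complete it by positive coroots to a basis $\Psi^\vee$ of $\fa_S^G$. The torsion persists, so there is $\beta\in X\smallsetminus\Z\Psi^\vee$ with $r\beta\in\Z\Psi^\vee$. After adding elements of $\Psi^\vee$ to $\beta$, we may assume that all its coordinates $n_\alpha$ are positive. This $\Psi$ occurs in the second sum and not in the first. Hence $\TO_S^G(\delta,\phi)<\OO_S^G(\Nm\delta,b(\phi))$. \qed

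\begin{thebibliography}{Lab95}
\bibitem[AB]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).
\bibitem[AR]{AR} P. Achar and S. Riche, \emph{Central sheaves on affine flag varieties}, Panoramas et Synth\`eses, Soc. Math. France.
\bibitem[Ar81]{Ar81} J. Arthur, \emph{The trace formula in invariant form}, Ann. of Math. 114 (1981).
\bibitem[Ar82]{Ar82} J. Arthur, \emph{On a family of distributions obtained from Eisenstein series II}, Amer. J. Math. 104 (1982).
\bibitem[Ar88]{Ar88} J. Arthur, \emph{The invariant trace formula I}, J. Amer. Math. Soc. 1 (1988).
\bibitem[BI]{BI} S. Bartling and K. Ito, \emph{Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.
\bibitem[Cas]{Cas} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).
\bibitem[Che]{Che} Z. Chen, \emph{The $\xi$-stability on the affine grassmannian}, arXiv:1202.0987.
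\bibitem[CL]{CL} P.-H. Chaudouard and G. Laumon, \emph{Le lemme fondamental pond\'er\'e I, II}, arXiv:0902.2684 and arXiv:0912.4512.
\bibitem[Clo]{Clo} L. Clozel, \emph{The fundamental lemma for stable base change}, Duke Math. J. 61 (1990).
\bibitem[Fen]{Fen} T. Feng, \emph{Nearby cycles of parahoric shtukas, and a fundamental lemma for base change}, Selecta Math. 26 (2020).
\bibitem[Gai]{Gai} D. Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).
\bibitem[Hai]{Hai} T. Haines, \emph{The base change fundamental lemma for central elements in parahoric Hecke algebras}, Duke Math. J. 149 (2009).
\bibitem[HKW]{HKW} D. Hansen, T. Kaletha and J. Weinstein, \emph{On the Kottwitz conjecture for local shtuka spaces}, Forum Math. Pi 10 (2022).
\bibitem[Jia]{Jia} W. Jiang, \emph{Base change fundamental lemma for central elements in depth-zero Hecke algebras over local function fields}, arXiv:2607.10073.
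\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).
\bibitem[Kot]{Kot} R. Kottwitz, \emph{Base change for unit elements of Hecke algebras}, Compositio Math. 60 (1986).
\bibitem[Lab90]{Lab90} J.-P. Labesse, \emph{Fonctions \'el\'ementaires et lemme fondamental pour le changement de base stable}, Duke Math. J. 61 (1990).
\bibitem[Lab95]{Lab95} J.-P. Labesse, \emph{Noninvariant base change identities}, M\'em. Soc. Math. France 61 (1995).
\bibitem[Li]{Li} S. Li, \emph{Base change fundamental lemma for Bernstein centers of principal series blocks}, arXiv:2602.12336.
\bibitem[Lus]{Lus} G. Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983).
\bibitem[Ng\^o]{Ngo} B. C. Ng\^o, \emph{$\mathcal D$-chtoucas de Drinfeld \`a modifications sym\'etriques et identit\'e de changement de base}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
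\bibitem[Ste]{Ste} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975).
\bibitem[Yun]{Yun} Z. Yun, \emph{The spherical part of the local and global Springer actions}, arXiv:1106.2259.
\end{thebibliography}

\end{document}
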